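\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sa}{\mathcal S^{(\alpha)}}

\begin{document}

\title[First passage of convolution equivalent L\'evy processes]
{A short proof of the finite time first passage theorems
for convolution equivalent L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a L\'evy process with convolution equivalent L\'evy measure, Griffin
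found the exact asymptotics of the probability of passing a high level
before a fixed time, and a functional limit theorem for the process
conditioned on this event. We give short, self-contained proofs of both
results under the original hypotheses. The jumps are cut at a level so high
that only paths with one jump above it contribute to first order. The
constant is read off from those paths, and the functional limit theorem then
follows from the compensation formula. No fluctuation theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $X=(X_t)_{t\ge0}$ is a real L\'evy process with $X_0=0$ and
L\'evy measure $\Pi$. Its drift, Gaussian part and negative jumps are
arbitrary. We write $\ov m(u)=m((u,\infty))$ for the tail of a measure $m$,
and $\Pi_K$ for the restriction of $\Pi$ to $(K,\infty)$.

Fix $\alpha>0$. A distribution $F$ on $[0,\infty)$ with unbounded support is
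\emph{convolution equivalent} with index $\alpha$, written $F\in\Sa$, if
\begin{equation}\label{defS}
\lim_{u\to\infty}\frac{\ov F(u-y)}{\ov F(u)}=e^{\alpha y}\quad(y\in\R)
\qquad\text{and}\qquad
c=\lim_{u\to\infty}\frac{\ov{F^{*2}}(u)}{\ov F(u)}\ \text{ exists and is finite}.
\end{equation}
It is classical, and often made part of the definition, that
$c=2\int e^{\alpha y}F(\dd y)$; see \cite{CNW,FK}, or the Appendix for a
proof. Our standing assumption is that $\Pi_1/\pibar(1)\in\Sa$, abbreviated
to $\pibar\in\Sa$. Thus, as $u\to\infty$,
\begin{align}
\pibar(u-y)/\pibar(u)&\to e^{\alpha y},\qquad y\in\R,\label{L}\\
\ov{\Pi_1^{*2}}(u)/\pibar(u)&\to2\int e^{\alpha y}\,\Pi_1(\dd y)<\infty.\label{S}
\end{align}

Put $\tau(u)=\inf\{t>0:X_t>u\}$ and fix $T\in(0,\infty)$. In the
subexponential case $\alpha=0$, the ratio $P(\tau(u)<T)/\pibar(u)$ tends to
$T$ \cite{RS}. For $\alpha>0$, its convergence is due to Braverman and
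Samorodnitsky \cite{BS}. Descriptions of the limit were given by Braverman
\cite{Br}, through sojourn times, and by Albin and Sund\'en \cite{AS}. The
following explicit formula was found by Griffin \cite[Theorem 1.1]{G}. Here
$\Xbar_t=\sup_{0\le s\le t}X_s$ and $\psi(\alpha)=\ln Ee^{\alpha X_1}$.

\begin{theorem}\label{T1}
If $\pibar\in\Sa$, then
\begin{equation}\label{main}
\lim_{u\to\infty}\frac{P(\tau(u)<T)}{\pibar(u)}
=B(T):=\int_0^T e^{\psi(\alpha)t}\,Ee^{\alpha\Xbar_{T-t}}\,\dd t\in(0,\infty).
\end{equation}
\end{theorem}

The other principal result of \cite{G}, Theorem 6.2 there, describes $X$
given $\tau(u)<T$. In the limit, the path follows an Esscher transform of
$X$, makes one jump to within a bounded distance of $u$, and then moves as
$X$ conditioned to pass $u$ in the time that remains. This is
Theorem~\ref{T2} below. We prove it for the same test functions as in
\cite{G}, including the unbounded and discontinuous ones.

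The proofs in \cite{G} start from a path decomposition of Griffin and Maller
\cite{GM}, which evaluates the contribution of paths with one jump from near
$0$ to near $u$. The difficulty is to show that the remaining paths are
negligible. When $Ee^{\alpha X_1}<1$, this is deduced from the infinite
horizon ruin estimate of Kl\"uppelberg, Kyprianou and Maller \cite{KKM},
which rests on ladder height processes and Wiener--Hopf theory. When
$Ee^{\alpha X_1}\ge1$, a drift is subtracted and the passage times of the
two processes are compared.

We prove Theorem~\ref{T1} first, directly from \eqref{L} and \eqref{S}. The
usual treatment of a convolution equivalent compound Poisson part (see
\cite{RJ} for continuous random fields) cuts the jumps at a fixed level $K$.
Then every number of large jumps contributes to the limit, so each term must
be evaluated and the series controlled by a Kesten-type bound. We instead
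let $K\to\infty$ after $u\to\infty$. Two or more jumps above $K$ then
contribute arbitrarily little, and a single jump gives $B(T)$ at once. Once
the total probability is known, the negligibility needed for the functional
limit theorem follows by subtraction.

The individual tools have precedents. Lemma~\ref{L1} is the $\Sa$ version of
a bound for subexponential random walks due to Denisov, Dieker and Shneer
\cite[Lemmas 2.3--2.5]{DDS}, who also separate the cases of no, one and
several large steps. Kaleta and Sztonyk \cite{KS} use a density form of the
same smallness condition to study heat kernels. Lemma~\ref{L2} is a form of
Breiman's lemma \cite{Bre}, and the computation in Proposition~\ref{P1}
follows \cite{GM} and \cite[Section 3]{G}. All three are proved here. What
we add is the observation that they suffice for both theorems.

Section~\ref{s2} fixes notation and lists the textbook facts that we use.
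Section~\ref{s3} contains two tail estimates. Theorem~\ref{T1} is proved in
Section~\ref{s4}, and the functional limit theorem in Section~\ref{s5}.

\section{Notation}\label{s2}

Let $D$ be the space of c\`adl\`ag paths in $\R\cup\{\Delta\}$, where
$\Delta$ is an isolated cemetery point. For a real path $w$, let
$\tau_z(w)=\inf\{t>0:w_t>z\}$, so that $\tau(z)=\tau_z(X)$. For $t>0$, the
shifted path is $w_{t+\cdot}$, and $w_{[0,t)}$ is $w$ sent to $\Delta$ at
time $t$. The last position of this killed path is
$\ell(w_{[0,t)})=w_{t-}$. Under $P_z$ the process $X$ starts from $z$. We
write $I$ for indicators and $a^\pm=\max(\pm a,0)$. For each fixed $t$ we
have $X_t=X_{t-}$ a.s.; in particular
$\{\tau(u)<T\}=\{\Xbar_T>u\}$ a.s.

Three standard facts about L\'evy processes are needed.

\begin{enumerate}
\item[(a)] \emph{L\'evy--It\^o decomposition} \cite[Section 19]{Sato}. For
$K\ge1$, let $S_t$ be the sum of the jumps of $X$ in $[0,t]$ that exceed
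$K$, and let $Y=X-S$. Then $S$ is compound Poisson with L\'evy measure
$\Pi_K$, and $Y$ is an independent L\'evy process with L\'evy measure
$\Pi-\Pi_K$.

\item[(b)] \emph{Exponential moments} \cite[Theorem 25.17]{Sato}. If
$\beta>0$ and $\int e^{\beta y}\Pi_1(\dd y)<\infty$, then
$Ee^{\beta X_t}=(Ee^{\beta X_1})^t<\infty$.

\item[(c)] \emph{Compensation formula} \cite[Section O.5]{Bert}, combined
with the strong Markov property at the jump times. If $\Phi\ge0$ is
measurable and $\phi(t,w,z)=E_z\Phi(t,w,X)$, then
\[
E\sum_{t:\,X_t>X_{t-}}\Phi(t,X_{[0,t)},X_{t+\cdot})
=\int_0^\infty E\int_{(0,\infty)}\phi(t,X_{[0,t)},X_t+y)\,\Pi(\dd y)\,\dd t .
\]
\end{enumerate}

\begin{lemma}\label{L0}
For every $K\ge1$ and $\beta>0$ we have $Ee^{\beta\Ybar_T}<\infty$. Also
$Ee^{\alpha\Xbar_T}<\infty$.
\end{lemma}

\begin{proof}
By (b) applied to $Y$, the martingale $e^{\beta Y_t/2}/Ee^{\beta Y_t/2}$ is
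square integrable and its denominator is bounded on $[0,T]$. Doob's $L^2$
inequality gives the first claim. For the second, $\Xbar_T\le\Ybar_T+S_T$,
the two summands are independent, and $Ee^{\alpha S_T}<\infty$ by (b) and
\eqref{S}.
\end{proof}

\section{Preliminary estimates}\label{s3}

The first lemma is the only place where the value of the limit in \eqref{S}
is used.

\begin{lemma}\label{L1}
Let $\eps>0$. For all sufficiently large $K$,
\begin{equation}\label{key}
\ov{\Pi_K^{*n}}(u)\le\eps^{n-1}\,\ov{\Pi_K}(u)
\qquad\text{for all }u\in\R,\ n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $L\ge1$ and $u\ge2L$. If two numbers have sum greater than $u$, at most
one of them is $\le L$. Hence
\[
\ov{\Pi_L^{*2}}(u)=\ov{\Pi_1^{*2}}(u)-2\int_{(1,L]}\pibar(u-y)\,\Pi(\dd y).
\]
By \eqref{L}, \eqref{S} and bounded convergence,
$\ov{\Pi_L^{*2}}(u)/\pibar(u)\to2\int e^{\alpha y}\Pi_L(\dd y)$. Choose $L$
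so that this limit is less than $\eps$, and then $u_0\ge L$ so that the
ratio is at most $\eps$ for $u\ge u_0$.

Let $K\ge u_0$. Since $\Pi_K\le\Pi_L$, the case $n=2$ of \eqref{key} holds
for $u\ge K$. It extends to all $u$, because both sides are constant on
$(-\infty,K]$. Finally, if \eqref{key} holds for $n$, then
\[
\ov{\Pi_K^{*(n+1)}}(u)=\int\ov{\Pi_K^{*n}}(u-y)\,\Pi_K(\dd y)
\le\eps^{n-1}\,\ov{\Pi_K^{*2}}(u)\le\eps^{n}\,\ov{\Pi_K}(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
Let $K\ge1$, and let $V$ be a real random variable with
$Ee^{\beta V}<\infty$ for all $\beta>0$. Then, as $u\to\infty$,
\[
\frac{E\,\ov{\Pi_K}(u-V)}{\pibar(u)}\to Ee^{\alpha V}
\qquad\text{and}\qquad
\frac{P(V>u)}{\pibar(u)}\to0 .
\]
\end{lemma}

\begin{proof}
The function $\ov{\Pi_K}$ is positive, bounded and nonincreasing, so by
\eqref{L} there is $\beta>0$ with
$\ov{\Pi_K}(v-1)\le e^\beta\,\ov{\Pi_K}(v)$ for all $v\in\R$. Iteration
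gives
\[
\ov{\Pi_K}(u-y)\le e^{\beta(1+y^+)}\,\pibar(u),\qquad u\ge K,\ y\in\R .
\]
The first limit follows by dominated convergence. Taking $y=u$ gives
$\pibar(u)\ge\pibar(K)e^{-\beta(1+u)}$, whereas
$P(V>u)=O(e^{-2\beta u})$ by Markov's inequality.
\end{proof}

\section{First passage time}\label{s4}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eps\in(0,1)$ and take any $K$ for which \eqref{key} holds. Write
$X=Y+S$ as in (a), and put $\lambda=\pibar(K)$. The number $N$ of jumps of
$S$ in $[0,T]$ is Poisson with mean $\lambda T$. Given $N$, their sizes are
independent with law $\Pi_K/\lambda$. Lemma~\ref{L0} allows us to apply
Lemma~\ref{L2} to any real random variable bounded above by $\Ybar_T$.

\emph{No large jump.} We have
\[
P(\Xbar_T>u,\,N=0)\le P(\Ybar_T>u)=o(\pibar(u)).
\]

\emph{One large jump.} Given $N=1$, the jump has size $\xi$ and occurs at a
uniform time $U\in(0,T)$, with $\xi$, $U$ and $Y$ independent. Put
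$V=\sup_{U\le s\le T}Y_s$. Then $\Xbar_T=\max(\sup_{s<U}Y_s,\ \xi+V)$, so
the events $\{\Xbar_T>u\}$ and $\{\xi+V>u\}$ differ only where $\Ybar_T>u$.
Therefore
\[
P(\Xbar_T>u,\,N=1)=Te^{-\lambda T}E\,\ov{\Pi_K}(u-V)+o(\pibar(u))
=(B_K+o(1))\,\pibar(u),
\]
where
\[
B_K=Te^{-\lambda T}Ee^{\alpha V}
=e^{-T\pibar(K)}\int_0^T E\exp\Bigl(\alpha\sup_{t\le s\le T}Y_s\Bigr)\dd t .
\]

\emph{Several large jumps.} By $\Xbar_T\le\Ybar_T+S_T$ and \eqref{key},
\[
P(\Xbar_T>u,\,N\ge2)
\le\sum_{n\ge2}\frac{T^n}{n!}\,E\,\ov{\Pi_K^{*n}}(u-\Ybar_T)
\le\eps e^T E\,\ov{\Pi_K}(u-\Ybar_T).
\]
The last expectation is asymptotic to $Ee^{\alpha\Ybar_T}\,\pibar(u)$, and
$Y\le X$.

Adding the three cases gives
\begin{equation}\label{sandwich}
B_K\le\liminf_{u\to\infty}\frac{P(\Xbar_T>u)}{\pibar(u)}
\le\limsup_{u\to\infty}\frac{P(\Xbar_T>u)}{\pibar(u)}
\le B_K+\eps e^T Ee^{\alpha\Xbar_T}.
\end{equation}
As $K\uparrow\infty$, the path of $Y$ increases and eventually coincides
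with that of $X$ on $[0,T]$. By monotone convergence and the Markov property
at time $t$,
\[
B_K\uparrow\int_0^T E\exp\Bigl(\alpha\sup_{t\le s\le T}X_s\Bigr)\dd t
=\int_0^T Ee^{\alpha X_t}\,Ee^{\alpha\Xbar_{T-t}}\,\dd t=B(T),
\]
and $0<B(T)\le TEe^{\alpha\Xbar_T}<\infty$. Let $K\to\infty$ and then
$\eps\to0$ in \eqref{sandwich}.
\end{proof}

\section{Functional limit theorem}\label{s5}

Write $P^{(u,T)}=P(\,\cdot\mid\tau(u)<T)$, with expectation $E^{(u,T)}$. We
first describe the test functions and the limit.

For measurable $H:D\times D\to\R$, put
$G_t(w,z)=E_z[H(w,X);\tau(0)<t]$. Call $H$ \emph{admissible} if there are
$C<\infty$ and $\theta\in[0,\alpha)$ such that, for every killed path $w$,
\begin{gather}
|H(w,w')|\le Ce^{\theta\ell(w)^-}\quad\text{whenever }\tau_0(w')<T,\label{H1}\\
G_t(w,\cdot)\text{ is continuous Lebesgue-a.e.\ for each }t\in(0,T].\label{H2}
\end{gather}
This is the hypothesis ``$H\in\mathcal H_t$ for every $t\le T$'' of
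\cite{G}. The function $H\equiv1$ is admissible, because
$P_z(\tau(0)<t)$ is monotone in $z$.

Let $Z$ be the Esscher transform of $X$. Its law on $[0,t]$ has density
$e^{\alpha X_t-\psi(\alpha)t}$ with respect to that of $X$. Independently of
$Z$, choose a time $\zeta\in(0,T)$ and a path $W$ with joint law
\[
P(\zeta\in\dd t,\,W\in\dd w')=\frac{e^{\psi(\alpha)t}\,\dd t}{B(T)}
\int_\R\alpha e^{-\alpha z}P_z(X\in\dd w',\,\tau(0)<T-t)\,\dd z .
\]
This has total mass one, since
\begin{equation}\label{mass}
\int_\R\alpha e^{-\alpha z}P_z(\tau(0)<s)\,\dd z
=\int_\R\alpha e^{-\alpha z}P(\Xbar_s>-z)\,\dd z=Ee^{\alpha\Xbar_s}.
\end{equation}
The pair $(Z_{[0,\zeta)},W)$ has the limit law of \cite{G}, as written out
in Lemma 6.1 there.

For $u>x\ge0$, set
\[
\sigma=\tau(u-x),\qquad
H_{u,x}=H(X_{[0,\sigma)},\,X_{\sigma+\cdot}-u),\qquad
H_\infty=H(Z_{[0,\zeta)},W).
\]
Because $\alpha a+\theta a^-\le\alpha a^+$, it follows from \eqref{H1} and
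\eqref{mass} that
\begin{equation}\label{int}
E|H_\infty|\le\frac{C}{B(T)}\int_0^T
Ee^{\alpha X_t^+}\,Ee^{\alpha\Xbar_{T-t}}\,\dd t<\infty .
\end{equation}
For $b,x\ge0$, let $A_{b,x}=\{Z_{\zeta-}\le b,\ W_0>-x\}$. By the
definitions of $Z$ and $(\zeta,W)$,
\begin{equation}\label{limlaw}
B(T)\,E[H_\infty;A_{b,x}]=\int_0^T E\Bigl[e^{\alpha X_t}I(X_t\le b)
\int_{-x}^\infty G_{T-t}(X_{[0,t)},z)\,\alpha e^{-\alpha z}\,\dd z\Bigr]\dd t .
\end{equation}

\begin{proposition}\label{P1}
If $H$ is admissible and $b,x\ge0$, then
\[
\lim_{u\to\infty}E^{(u,T)}[H_{u,x};\,X_{\sigma-}\le b]=E[H_\infty;A_{b,x}].
\]
\end{proposition}

\begin{proof}
Let $u>b+x+1$. If $\sigma<\infty$ and $X_{\sigma-}\le b$, then
$X_\sigma\ge u-x>b$, so $X$ jumps upward at $\sigma$. A time $t>0$ equals
$\sigma$ exactly when
\[
\sup_{s<t}X_s\le u-x\qquad\text{and}\qquad\tau_{-x}(X_{t+\cdot}-u)=0,
\]
and in that case $\tau(u)=t+\tau_0(X_{t+\cdot}-u)$. Hence (c) gives
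\begin{equation}\label{comp}
E[H_{u,x};\,X_{\sigma-}\le b,\,\tau(u)<T]
=\int_0^T E[J_u(t);\,X_t\le b,\,\Xbar_t\le u-x]\,\dd t,
\end{equation}
where
\begin{align*}
J_u(t)&=\int_{(0,\infty)}g_t(X_{[0,t)},X_t+y-u)\,\Pi(\dd y),\\
g_t(w,z)&=E_z[H(w,X);\,\tau(-x)=0,\,\tau(0)<T-t].
\end{align*}
The function $g_t(w,\cdot)$ vanishes on $(-\infty,-x)$ and equals
$G_{T-t}(w,\cdot)$ on $(-x,\infty)$. It is therefore a.e.\ continuous, and
it is bounded by $Ce^{\theta\ell(w)^-}$. Fix $t$ and a path with
$a:=X_t=X_{t-}\le b$.

We first bound $J_u(t)$. Since $\theta<\alpha$, \eqref{L} shows that
$\pibar(v+1)\le e^{-\theta}\pibar(v)$ for all large $v$. For such $v$ and
all $r\ge0$, we then have $\pibar(v+r)\le e^{\theta(1-r)}\pibar(v)$. Taking
$v=u-x-1-b$ and $r=b-a\ge a^-$, we obtain
\begin{equation}\label{dom}
|J_u(t)|\le Ce^{\theta a^-}\pibar(u-x-1-a)
\le Ce^{\theta}\,\pibar(u-x-1-b)=O(\pibar(u)),
\end{equation}
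uniformly in $t$ and in the path. The same bound holds with $|H|$ in place
of $H$, which justifies \eqref{comp} for signed $H$ and large $u$.

Next we find the limit of $J_u(t)/\pibar(u)$. The image of $\Pi/\pibar(u)$
under $y\mapsto a+y-u$ gives $(z,\infty)$ the mass
$\pibar(u+z-a)/\pibar(u)$, which tends to $e^{\alpha(a-z)}$. Restricted to
$(-x-1,\infty)$, these finite measures thus converge weakly to
$e^{\alpha a}\alpha e^{-\alpha z}\dd z$. Since $g_t(X_{[0,t)},\cdot)$ is
bounded and a.e.\ continuous,
\[
\frac{J_u(t)}{\pibar(u)}\to
e^{\alpha X_t}\int_{-x}^\infty G_{T-t}(X_{[0,t)},z)\,\alpha e^{-\alpha z}\,\dd z .
\]
Also $I(\Xbar_t\le u-x)\to1$. By \eqref{dom} and bounded convergence,
\eqref{comp} divided by $\pibar(u)$ tends to \eqref{limlaw}. It remains to
divide by $P(\tau(u)<T)/\pibar(u)$, which tends to $B(T)$ by
Theorem~\ref{T1}.
\end{proof}

\begin{theorem}[Functional limit theorem]\label{T2}
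If $\pibar\in\Sa$ and $H$ is admissible, then
\begin{equation}\label{flt}
\lim_{x\to\infty}\limsup_{u\to\infty}
\Bigl|E^{(u,T)}H\bigl(X_{[0,\tau(u-x))},\,X_{\tau(u-x)+\cdot}-u\bigr)
-EH(Z_{[0,\zeta)},W)\Bigr|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{P1} with $H\equiv1$ and $b=x$ gives, on taking
complements,
\[
P^{(u,T)}(X_{\sigma-}>x)\to P(A_{x,x}^c).
\]
On $\{X_{\sigma-}>x,\ \tau(u)<T\}$ we have $|H_{u,x}|\le C$ by \eqref{H1}.
Applying the proposition to $H$ on the complementary event, we get
\[
\limsup_{u\to\infty}\bigl|E^{(u,T)}H_{u,x}-EH_\infty\bigr|
\le E\bigl[C+|H_\infty|;\,A_{x,x}^c\bigr].
\]
The events $A_{x,x}^c$ decrease to a null set as $x\to\infty$, so the right
side tends to $0$ by \eqref{int}.
\end{proof}

\begin{remark}
In \cite{G} the conclusion is written as an iterated limit
$\lim_x\lim_u$. It has to be read as \eqref{flt}, because for a given $x$
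the inner limit need not exist. Indeed, Proposition~\ref{P1} gives
\[
\lim_{u\to\infty}P^{(u,T)}(X_{\sigma-}\le b)\le P(W_0>-x)<1
\qquad\text{for every }b\ge0,
\]
the last inequality holding because $W_0$ has a positive density on $\R$. A
setwise limit of a sequence of probability measures is a probability measure
(Nikod\'ym's theorem). So $P^{(u,T)}(X_{\sigma-}\in A)$ fails to converge
for some Borel set $A$, although $H(w,w')=I(\ell(w)\in A)$ is admissible.
When the inner limits do exist, \eqref{flt} is literally the iterated limit.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

The value of $c$ in \eqref{defS} is taken as known in \cite{G}. We include a
proof so that the argument above depends on no result from the theory of
$\Sa$. It is a variant of the test function method of Rudin \cite{Ru} and of
Foss and Korshunov \cite{FK}.

\begin{lemma}
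If \eqref{defS} holds, then $c=2\delta$, where
$\delta=\int e^{\alpha y}F(\dd y)$.
\end{lemma}

\begin{proof}
For $u\ge2L$ we have
$\ov{F^{*2}}(u)\ge2\int_{[0,L]}\ov F(u-y)F(\dd y)$. Dividing by $\ov F(u)$
and letting $u$ and then $L$ tend to infinity gives $c\ge2\delta$. In
particular $\delta<\infty$.

For the reverse inequality, let $\xi,\xi'$ be independent with law $F$, and
fix $\eta,\eps>0$. Put $h(y)=e^{\alpha y+\eps\min(y,r)}$ for $y\ge0$. As a
function of $r\ge0$, the mean $Eh(\xi)$ is continuous and increases from
$\delta$ to $Ee^{(\alpha+\eps)\xi}$. The latter is infinite, since
$e^{(\alpha+\eps)n}\ov F(n)\to\infty$ by \eqref{defS}. Choose $r$ so that
$Eh(\xi)=\delta+\eta$.

The function $v(y)=h(y)-e^{\alpha y}$ is continuous and nondecreasing, with
$v(0)=0$. Since $h(y+y')\le h(y)h(y')$,
\[
\int_0^\infty\ov F\,\dd v=Ev(\xi)=\eta,\qquad
\int_0^\infty\ov{F^{*2}}\,\dd v=Ev(\xi+\xi')\le(\delta+\eta)^2-\delta^2 .
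\]
Given $c'\in(0,c)$, choose $R$ with $\ov{F^{*2}}\ge c'\ov F$ on
$[R,\infty)$. Then
\[
c'(\eta-v(R))\le2\delta\eta+\eta^2 .
\]
Whatever the value of $r$, we have $v(R)\le e^{\alpha R}(e^{\eps R}-1)$.
Letting $\eps\to0$ gives $c'\le2\delta+\eta$. Now let $c'\uparrow c$ and
$\eta\downarrow0$.
\end{proof}

\end{document}
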